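\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcounter{prg}[section]
\renewcommand{\theprg}{\thesection.\arabic{prg}}
\newcommand{\prg}[1]{\par\medskip\noindent\refstepcounter{prg}{\bf\theprg\ #1}\ }
\newtheorem{theorem}{Theorem}[prg]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\step}[1]{\par\smallskip\noindent{\em\underline{#1 Step}.}\ }

\newcommand{\R}{\mathbb{R}}
\newcommand{\IH}{I\!H}
\newcommand{\p}{{\bar p}}
\newcommand{\q}{{\bar q}}
\newcommand{\tp}{{\bar t}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\codim}{\operatorname{codim}}
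\newcommand{\inte}{\operatorname{int}}
\newcommand{\id}{\mathrm{id}}

\title{\Large\bf A short proof of the de Rham Theorem\\ for general perversities.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $X$ be an unfoldable pseudomanifold, possibly non-compact and
possibly with strata of codimension one, and let $\p$ be any perversity.
Saralegi-Aranguren proved that integration gives an isomorphism
$$
\IH^*_\p(X)\cong\Hom\big(\IH^{\tp-\p}_*(X,X_\p),\R\big),
\qquad\text{where}\quad X_\p=\bigcup_{\p(S)<0}\overline S .
$$
We give a short, self-contained proof. Simplices are lifted through cubes,
chains are cut according to their last vertex, and one induction on the
cohomological degree leads from the charts to $X$. For $X$ normal we also
recover the formula in the opposite direction,
$$
\Hom\big(\IH^\p_*(X),\R\big)\cong\IH^*_{\max(\bar0,\tp-\p)}(X).
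$$
\end{abstract}

A stratified pseudomanifold carries two perverse theories. One is built from
singular chains with limited contact with the singular strata. The other is
built from differential forms with controlled behaviour near these strata; it
depends on an auxiliary structure, which here is an unfolding. In both cases
the control is one integer per singular stratum, and a general perversity $\p$
is an arbitrary choice of these integers.

The homology is due to Goresky and MacPherson \cite{GM1,GM2}, and its singular
version to King \cite{K}. For classical perversities the two theories were
shown to be dual by Brylinski \cite{Bry}, and Brasselet, Hector and Saralegi
\cite{BHS} realized the duality by integration. Saralegi-Aranguren treated the
general perversities between $\bar0$ and the top perversity $\tp$ in
\cite{S1}. He removed this restriction in \cite{S2}, where he proved that
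integration induces
\begin{equation}\label{DR}
\IH^*_\p(X)\cong\Hom\big(\IH^{\tp-\p}_*(X,X_\p),\R\big).
\end{equation}

The proof in \cite{S2} involves three complexes: singular chains, liftable
chains and forms. Each one needs a Mayer--Vietoris sequence, a product formula
and a cone formula, several of which are quoted from earlier papers. The
complexes are then compared by two inductions on the depth, each using
Bredon's trick. The chain side has since become clearer: the relative complex
is isomorphic to Friedman's complex, in which simplices lying in the singular
part are discarded \cite{F1,F2,F3,CST1}. There is also an axiomatic
sheaf-theoretic description of this homology \cite{F2}. The axioms alone do not
say that a given isomorphism is integration, and the sheaf-theoretic study of
\eqref{DR} in \cite{FM2} still goes through the liftable chains of \cite{S2}.

\bigskip

In this note we prove \eqref{DR} with the same complexes and the same map
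(Theorem \ref{Rham}). We start from the definitions and Friedman's description
of the chains, which we reprove. Three devices shorten the argument.

\begin{itemize}
\item[-] {\em Cubes.} One polynomial map $[0,1]^k\to\Delta^k$ replaces the
blow-ups attached to the join decompositions of $\Delta^k$. Liftability is then
preserved by every affine map (Lemma \ref{affine}), so singular and liftable
chains are handled by the same proofs.
\item[-] {\em The last vertex.} Once an intersection chain is subdivided, any
sorting of its simplices by their last vertex splits it into intersection
chains. This gives Mayer--Vietoris (Proposition \ref{MV}).
\item[-] {\em Induction on the degree.} A class of lowest degree in the mapping
cone of a comparison map has a largest open set on which it vanishes, and this
set cannot miss a stratum (Lemma \ref{compare}). So a chart is only compared
with the complement of its axis. We need no product formula, no homology of
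links and no induction on the depth.
\end{itemize}

The plan of computing locally and then gluing is the usual one, and each device
has ancestors. The cubical parametrization of a simplex is classical \cite{Se},
and it is a special case of the linear unfoldings of \cite{BHS,S2}; our Stokes
argument is that of \cite{S2} in this special case. The last-vertex rule is a
variant of the ways of splitting subdivided chains used in \cite{FM1,F3,CST2}.
The local conditions of Lemma \ref{compare} are the Goresky--MacPherson axioms
\cite{GM2} written for presheaves, and the even and odd shells in its proof
come from Bredon \cite{Br}. We use no result on intersection homology. Beyond
elementary topology and homological algebra, we need only barycentric
subdivision, the Stokes formula on a cube and the homotopy formula for forms.

\section{Stratified spaces and unfoldings.}

The setting is that of \cite[\S1]{S2}. We recall what is needed and then prove
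the local-to-global lemma. Coefficients are real, and $E^\vee=\Hom(E,\R)$.

\prg{Stratified pseudomanifolds.}
The space $X$ is Hausdorff and paracompact, with a locally finite partition
into connected smooth manifolds, the {\em strata}. The closure of a stratum is
a union of strata. The open strata are called {\em regular}; they have a common
dimension and their union is dense. The remaining, {\em singular}, strata form
a closed set $\Sigma$. We write $X_i$ for the union of the strata of dimension
at most $i$.

A point of a singular stratum $S$ has a neighborhood isomorphic, as a
stratified space, to $B\times cL$. Here $B$ is the open unit ball of
$\R^{\dim S}$, the {\em link} $L$ is a non-empty compact stratified
pseudomanifold, and $cL=L\times[0,1[\,/\,L\times\{0\}$ is the cone with vertex
$\vartheta$. The point corresponds to $(0,\vartheta)$. We call $X$ {\em normal}
if its links are connected.

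The components of $X$ are second countable and our statements pass to disjoint
unions, so we take $X$ second countable. Each open subset is then locally
compact and metrizable, and has a proper continuous map to $[0,\infty[$.

\prg{Unfoldings.}\label{unf}
We fix an {\em unfolding} $\LL\colon\wt X\to X$. This is a continuous map from
a smooth manifold, not necessarily connected, with the following two
properties.\footnote{Surjectivity in (U1) is tacit in \cite{S2} and explicit in
\cite{P}. If (U2) is only given for an atlas, one obtains it at every singular
point by translating in $B$ and using the charts of the links.}
\begin{itemize}
\item[(U1)] Over $X-\Sigma$, the map $\LL$ is a surjective local
diffeomorphism.
\item[(U2)] Each singular point has a neighborhood $W=B\times cL$ as above,
together with an unfolding $\LL_L\colon\wt L\to L$ and a diffeomorphism
$\LL^{-1}(W)=B\times\wt L\,\times\,]{-1},1[$, under which
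$\LL(x,\zeta,r)=(x,[\LL_L(\zeta),|r|])$.
\end{itemize}
Thus, for $S$ singular, $\LL^{-1}(S)$ is a hypersurface of $\wt X$ and
$\LL\colon\LL^{-1}(S)\to S$ is a submersion. In particular
$\LL^{-1}(X-\Sigma)$ is dense. We put $\wt U=\LL^{-1}(U)$.

A {\em chart} centered at a singular point is a neighborhood $W$ as in (U2). A
chart centered at a regular point is a coordinate ball $W=B$ in $X-\Sigma$ over
which $\LL$ has a smooth section. By shrinking and rescaling, each point has
arbitrarily small charts. If the center of $W$ lies in the stratum $S$, we put
$$W^\circ=W-S.$$
{\em The strata meeting $W^\circ$ have dimension greater than $\dim S$}, and
$W^\circ=\emptyset$ if $S$ is regular. For $s\in[0,1]$, the {\em dilation} of
$W$ is $s\cdot(x,[\zeta,r])=(sx,[\zeta,sr])$, or $s\cdot x=sx$ in the regular
case. It preserves each stratum when $s>0$.

\prg{The comparison lemma.}
A {\em presheaf} will be a presheaf $A$ on $X$ of cochain complexes of real
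vector spaces, with $A^i=0$ for $i\ll0$. We say that $A$ {\em glues} if
\begin{itemize}
\item[(G1)] $A$ sends disjoint unions to products, and $A(\emptyset)=0$;
\item[(G2)] for open sets $U,V$, the difference of the restrictions
$A(U)\oplus A(V)\to A(U\cap V)$ is onto, and the natural map from $A(U\cup V)$
to its kernel is a quasi-isomorphism.
\end{itemize}
For an integer $m$, we say that $A$ is {\em $m$-truncated at the chart $W$} if
$$
H^iA(W)=0\ \text{ for } i>m,\qquad
H^iA(W)\xrightarrow{\ \cong\ }H^iA(W^\circ)\ \text{ for } i\le m .
$$

\begin{lemma}\label{compare}
Let $f\colon A\to A'$ be a morphism of presheaves which glue. Suppose that, for
each chart $W$, one of the following holds:
\begin{itemize}
\item[\rm(a)] $f$ is a quasi-isomorphism on $W$;
\item[\rm(b)] $A$ and $A'$ are $m$-truncated at $W$, for the same integer $m$.
\end{itemize}
Then $f$ is a quasi-isomorphism on every open subset of $X$.
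\end{lemma}

\begin{proof}
Let $K$ be the mapping cone of $f$. It glues, by the five lemma. We must show
that it is acyclic on every open set.

\step{First} {\em For each chart, $H^iK(W)\to H^iK(W^\circ)$ is injective.}
In case (a) the source is zero. In case (b) we use the exact sequence
$$H^iA\longrightarrow H^iA'\longrightarrow H^iK\longrightarrow H^{i+1}A .$$
If $i>m$, it gives $H^iK(W)=0$. If $i\le m$, restriction from $W$ to $W^\circ$
is bijective on the first two terms and injective on the last one, and the four
lemma applies.

\step{Second} {\em $H^iK(U)=0$ for all open sets $U$.}
This is true for $i\ll0$. Assume it in degree $i-1$, and let
$\kappa\in H^iK(U)$. Let $\mathcal N$ be the family of open subsets of $U$ on
which $\kappa$ vanishes. It is stable under passage to open subsets, and under
disjoint unions by (G1). It is stable under finite unions, because (G2) gives
the exact sequence
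$$
0=H^{i-1}K(V_1\cap V_2)\longrightarrow H^iK(V_1\cup V_2)\longrightarrow
H^iK(V_1)\oplus H^iK(V_2).
$$

Let $V$ be the union of all members of $\mathcal N$, and let
$g\colon V\to[0,\infty[$ be proper. Each shell $g^{-1}(]j-1,j+1[)$, for
$j=0,1,2,\dots$, is relatively compact in $V$, so it belongs to $\mathcal N$.
The even shells are pairwise disjoint, and so are the odd ones. Hence
$V\in\mathcal N$.

Suppose $V\neq U$. Choose $x\in U-V$ on a stratum of the largest possible
dimension, and a chart $W\subset U$ centered at $x$. Then $W^\circ\subset V$,
so $\kappa$ vanishes on $W^\circ$. By the First Step it vanishes on $W$. This
contradicts $x\notin V$. Thus $V=U$ and $\kappa=0$.
\end{proof}

\section{Intersection homology.}

We describe the singular and the liftable intersection chains, and check that
their duals glue and are truncated.

\prg{Perversity.}
A {\em perversity} $\p$ is any function from the set of singular strata to
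$\mathbb Z$. The top perversity is $\tp(S)=\codim S-2$. We fix $\p$ from now
on.

For a point $y$ of a simplex $\Delta$, let $\cd(y)$ be the number of its
vanishing barycentric coordinates, that is, the codimension of the smallest
face containing $y$. A singular simplex $\sigma\colon\Delta\to X$ is
{\em $\q$-allowable} if $\sigma^{-1}(S)$ lies in the skeleton of dimension
$\dim\Delta-2-\tp(S)+\q(S)$ for each singular stratum $S$. The single word
{\em allowable} will mean $(\tp-\p)$-allowable, that is,
\begin{equation}\label{all}
\sigma(y)\in S\ \Longrightarrow\ \cd(y)\ge\p(S)+2
\qquad(S\text{ singular}).
\end{equation}
A chain is allowable if all its simplices are.

\prg{The relative complex.}\label{rel}
Let $\Sing_*$ denote singular chains. Let $\mathcal A$ be the span of the
allowable simplices of $X$, and let $\mathcal B$ be the span of the
$(\tp-\p+\bar1)$-allowable simplices with image in
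$X_\p=\bigcup_{\p(S)<0}\overline S$. In \cite{S2}, $\IH^{\tp-\p}_*(X,X_\p)$ is
defined as the homology of
\begin{equation}\label{sar}
\frac{(\mathcal A+\mathcal B)\cap\partial^{-1}(\mathcal A+\mathcal B)}
{\mathcal B\cap\partial^{-1}\mathcal B}.
\end{equation}
We work with Friedman's description \cite{F2,F3}. For $U$ open, the quotient
complex $\Sing_*(U)/\Sing_*(U\cap\Sigma)$ has as a basis the {\em regular}
simplices, those whose image is not contained in $\Sigma$. Put
$$
C_*(U)=\big\{z\in\Sing_*(U)/\Sing_*(U\cap\Sigma)\ :\
z\text{ and }\partial z\text{ are allowable}\big\}.
$$

\begin{lemma}\label{tame}
The quotient map identifies the complex \eqref{sar} with $C_*(X)$.
\end{lemma}

\begin{proof}
A $(\tp-\p+\bar1)$-allowable simplex with image in $\Sigma$ sends its interior
points, where $\cd=0$, to strata with $\p(S)<0$. Since $X_\p$ is closed, the
simplex lies in $\mathcal B$. This applies to the non-regular allowable
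simplices, so $(\mathcal A+\mathcal B)\cap\Sing_*(\Sigma)=\mathcal B$. Hence
the map from the numerator of \eqref{sar} to $C_*(X)$ has kernel
$\mathcal B\cap\partial^{-1}\mathcal B$. It also applies to the non-regular
facets of an allowable simplex. So an element of $C_*(X)$, written with regular
simplices, belongs to the numerator, and the map is onto.
\end{proof}

\prg{Liftable simplices.}
Given an ordering $v_0,\dots,v_k$ of the vertices of $\Delta^k$, define
\begin{equation}\label{mu}
\mu\colon[0,1]^k\to\Delta^k,\qquad
\mu(u)=\sum_{j=0}^k u_1\cdots u_j\,(1-u_{j+1})\,v_j\qquad(u_{k+1}=0).
\end{equation}
If $x_0,\dots,x_k$ are the barycentric coordinates and $s_i=x_i+\dots+x_k$,
this reads $s_i\circ\mu=u_1\cdots u_i$. The map $\mu$ is a diffeomorphism
between the interiors. A simplex $\sigma\colon\Delta^k\to X$ is {\em liftable}
if
\begin{itemize}
\item[(L1)] each $\sigma^{-1}(X_i)$ is a face of $\Delta^k$, possibly empty;
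\item[(L2)] for some ordering of the vertices, there is a smooth map
$\wt\sigma\colon[0,1]^k\to\wt X$ with $\LL\wt\sigma=\sigma\mu$.
\end{itemize}
By (L1), the interior of each face is mapped into a single stratum.

These are exactly the liftable simplices of \cite{S2}. There, in (L2), $\mu$ is
replaced by the map
$\bar c\Delta_0\times\dots\times\bar c\Delta_{j-1}\times\Delta_j\to\Delta$
attached to some join decomposition $\Delta=\Delta_0*\dots*\Delta_j$, where
$\bar c$ is the closed cone. When all the $\Delta_i$ are vertices, that map is
$\mu$, up to $u_i\mapsto1-u_i$. In general, $\mu$ factors smoothly through it:
list the vertices of $\Delta_0$ first, then those of $\Delta_1$, and so on, and
use \eqref{mu} on each factor, with the apex of each cone listed last.

\begin{lemma}\label{affine}
If $\sigma\colon\Delta^k\to X$ is liftable and
$\lambda\colon\Delta^n\to\Delta^k$ is any affine map, then $\sigma\lambda$ is
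liftable.
\end{lemma}

\begin{proof}
The preimage of a face under $\lambda$ is a face, which gives (L1). Order the
vertices of $\Delta^k$ as in (L2). Order the vertices $w_0,\dots,w_n$ of
$\Delta^n$ so that $\ell_j=\max\{i:s_i(\lambda w_j)>0\}$ is non-decreasing in
$j$. For $i\le\ell_n$, let $a_i$ be the least $j$ with $\ell_j\ge i$. Then
$0=a_0\le a_1\le\cdots$, and $s_i(\lambda w_j)>0$ exactly when $j\ge a_i$. By
\eqref{mu},
$$
s_i\lambda\mu(u)=u_1\cdots u_{a_i}\,g_i(u),\qquad
g_i(u)=\sum_{j\ge a_i}u_{a_i+1}\cdots u_j\,(1-u_{j+1})\,s_i(\lambda w_j).
$$
Here $g_i(u)$ is a convex combination of positive numbers, so $g_i>0$ on the
closed cube; also $g_0=1$. Therefore the functions
$$
\tau_i=u_{a_{i-1}+1}\cdots u_{a_i}\,\frac{g_i}{g_{i-1}}
\quad(1\le i\le\ell_n),\qquad\quad \tau_i=0\quad(\ell_n<i\le k)
$$
are smooth and satisfy $\tau_1\cdots\tau_i=s_i\lambda\mu$. They take values in
$[0,1]$, since $0\le s_i\le s_{i-1}$. So $\tau\colon[0,1]^n\to[0,1]^k$
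satisfies $\mu\tau=\lambda\mu$, and $\wt\sigma\tau$ lifts $\sigma\lambda\mu$.
\end{proof}

In particular, the faces of a liftable simplex are liftable. So the elements of
$C_*(U)$ made of liftable simplices form a subcomplex $R_*(U)$. The proof of
Lemma \ref{tame} identifies $R_*(X)$ with the relative complex of liftable
chains of \cite{S2}, which is \eqref{sar} formed with liftable simplices only.

\prg{Cutting chains.}
In the next two propositions, $D$ stands for either $C$ or $R$.

\begin{proposition}\label{MV}
The presheaf $D^\vee$ glues.
\end{proposition}

\begin{proof}
Condition (G1) is clear. Since $D(U)\cap D(V)=D(U\cap V)$, condition (G2)
follows by duality once we show that
$$Q=D(U\cup V)/\big(D(U)+D(V)\big)$$
is acyclic.

\step{First} {\em Subdivision acts on $D$.}
We use the standard natural operators $\sd$ and $T$ on singular chains, which
satisfy $\partial\sd=\sd\partial$ and $\partial T+T\partial=\id-\sd$
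\cite[proof of Prop.~2.21]{H}. On affine simplices they are defined recursively
by $\sd\lambda=b(\sd\partial\lambda)$ and $T\lambda=b(\lambda-T\partial\lambda)$,
where $b$ inserts the barycenter of $\lambda$ as first vertex (in dimension
zero, $\sd\lambda=\lambda$ and $T\lambda=b\lambda$).

So, for a $k$-simplex $\sigma$, each simplex of $\sd\sigma$ or $T\sigma$ is of
the form $\sigma\lambda$, with $\lambda$ affine of rank $k$. For such a map,
$\cd(y)\ge\cd(\lambda y)$. Indeed, the smallest face containing $y$ is mapped
into the smallest face containing $\lambda y$, and at least $\cd(\lambda y)$
further vertices are needed to reach rank $k$. Thus $\sd$ and $T$ preserve
allowability. They preserve liftability by Lemma \ref{affine}, and they
preserve $\Sing_*(\Sigma)$. By the two identities above, they act on $D$ of any
open set, and hence on $Q$. There $\sd$ is homotopic to the identity. It
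remains to see that each element of $Q$ is killed by a power of $\sd$.

\step{Second} {\em If $\sigma$ is allowable of dimension $k\ge1$, the last
facet of each simplex of $\sd\sigma$ is allowable.}
Such a simplex is $\sigma\circ[b_k,\dots,b_0]$, where $b_j$ is the barycenter
of a $j$-dimensional face $F_j$ and $F_0\subset\dots\subset F_k$. Take a point
$y$ of the facet $[b_k,\dots,b_1]$ whose first non-zero coordinate is that of
$b_j$. Then $\cd(y)\ge k-j$ in this facet. The image of $y$ in $\Delta^k$ is
interior to $F_j$, where $\cd=k-j$. So \eqref{all} is inherited.

\step{Third} {\em The cut.}
Choose a continuous $\rho\colon U\cup V\to[0,1]$, equal to $0$ outside $U$ and
to $1$ outside $V$. Let $P$ be the linear operator which keeps a simplex if
$\rho\ge1/2$ at its last vertex, and kills it otherwise. Given
$z\in D_k(U\cup V)$, choose $N\ge1$ so that $\rho$ varies by less than $1/2$ on
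each simplex of $z'=\sd^Nz$. Then $Pz'$ is supported in $U$, and $z'-Pz'$ in
$V$.

The operator $P$ commutes with every face operator except the last one. Hence
$\partial Pz'-P\partial z'$ is a combination of last facets of simplices of
$z'$, and it is allowable by the Second Step. The chain $P\partial z'$ is
allowable because $\partial z'$ is. So $\partial Pz'$ is allowable, and
$z'=Pz'+(z'-Pz')$ belongs to $D(U)+D(V)$.
\end{proof}

\prg{The local calculation.}
One cone operator serves for all charts.

\begin{proposition}\label{cone}
Let $W$ be a chart centered on the stratum $S$. If $S$ is singular, then
$D^\vee$ is $\p(S)$-truncated at $W$. If $S$ is regular, the homology of $D(W)$
is $\R$, generated by the center.
\end{proposition}

\begin{proof}
For $\sigma\colon\Delta^k\to W$, define $c\sigma$ on the join $e*\Delta^k$,
with the new vertex $e$ first, by
$$c\sigma\big((1-s)e+sy\big)=s\cdot\sigma(y).$$
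We have $\partial c\sigma+c\partial\sigma=\sigma$ if $k\geq1$, and
$\partial c\sigma=\sigma-(\text{center})$ if $k=0$.

If $\sigma$ is liftable, so is $c\sigma$. Indeed, $(c\sigma)^{-1}(X_i)$ is
empty for $i<\dim S$, and is $e*\sigma^{-1}(X_i)$ otherwise. Listing $e$ first,
we have $c\sigma\,\mu(s,u)=s\cdot\sigma\mu(u)$. For $S$ regular, this map is
smooth and lifts by the section of $\LL$. For $S$ singular, write
$\wt\sigma=(x,\zeta,r)$ as in (U2); a lifting is $(sx(u),\zeta(u),sr(u))$.

If $S$ is regular, all simplices of $W$ are allowable, and the claim follows.

Let $S$ be singular. The operator $c$ preserves $\Sing_*(W\cap\Sigma)$, and the
center lies in $\Sigma$. So $\partial c+c\partial=\id$ on the quotient, in all
degrees. Let $\sigma$ be allowable of dimension $k>\p(S)$. Then $c\sigma$ is
allowable: we have $\cd(e)=k+1\ge\p(S)+2$, and for $s>0$ the point $(1-s)e+sy$
is mapped to the stratum of $\sigma(y)$ and has $\cd\ge\cd(y)$. Hence a cycle
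$z\in D_k(W)$ with $k>\p(S)$ is the boundary of $cz\in D_{k+1}(W)$.

Finally, $\cd\le k$ on $\Delta^k$, so an allowable simplex of dimension
$k\le\p(S)+1$ misses $S$. Thus $D_k(W^\circ)=D_k(W)$ in these degrees, and the
homologies agree in degrees $\le\p(S)$.
\end{proof}

\section{Intersection cohomology.}

We check the same two properties for forms, and then integrate.

\prg{Perverse forms.}
Let $U$ be open. A form $\omega$ on $U-\Sigma$ is {\em liftable} if
$\LL^*\omega$ extends smoothly to $\wt U$. The extension is unique, and we
denote it by $\omega$ as well. By (U1), a form on $\wt U$ arises in this way if
and only if its pull-backs by any two local sections of $\LL$ over $U-\Sigma$
agree wherever both are defined.

A vector tangent to a fiber of $\LL$ is {\em vertical}. For $S$ singular, we
write $\|\omega\|_S\le m$ if the restriction of $\omega$ to $\LL^{-1}(S)$
vanishes whenever more than $m$ of its arguments are vertical. For $m<0$, this
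means that the restriction is zero.\footnote{This is the usual convention
$\|0\|_S=-\infty$; see \cite{P}.}
Call $\omega$ {\em admissible} if it is liftable and $\|\omega\|_S\le\p(S)$ for
all singular $S$. Then $\IH^*_\p(U)$ is the cohomology of
$$
\Omega^*_\p(U)=\{\omega\ :\ \omega\text{ and }d\omega\text{ are admissible}\}.
$$
Admissibility of a smooth form on $\wt U$ is a set of linear conditions on its
values at points. So it is preserved by pointwise limits and by integration
over a parameter.

\begin{proposition}\label{forms}
The presheaf $\Omega_\p$ glues. It is $\p(S)$-truncated at each chart $W$
centered on a singular stratum $S$.
\end{proposition}

\begin{proof}
\step{First} {\em Gluing.}
Since $\Omega_\p$ is a sheaf, only the surjectivity in (G2) needs proof. Let
$\rho$ be a continuous function such that $\rho\LL$ is smooth. Then
$d(\rho\LL)$ vanishes on vertical vectors, so multiplication by $\rho$
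preserves $\Omega_\p$. Each chart supports bump functions of this kind: in a
singular chart, take $f(x)g(r)$ with $f$ and $g$ smooth and compactly supported
in $B$ and $[0,1[$, and $g=1$ near $0$. The usual construction then gives such
a partition of unity $\rho_U+\rho_V=1$ subordinate to $\{U,V\}$. A form
$\omega\in\Omega_\p(U\cap V)$ is the image of $(\rho_V\omega,-\rho_U\omega)$,
both extended by zero.

\step{Second} {\em A retraction.}
Let $(Y,a)$ be either $(W,0)$ or $(W^\circ,1/2)$. Define a smooth homotopy
$h\colon[0,1]\times\wt Y\to\wt Y$ by
$$
h_s(x,\zeta,r)=\big(sx,\ \zeta,\ sr+(1-s)\,a\operatorname{sgn}r\big).
$$
The homotopy formula reads $\omega-h_0^*\omega=dJ\omega+Jd\omega$, where
$J\omega=\int_0^1\omega_s\,ds$ and $\omega_s$ is the restriction of
$i_{\partial/\partial s}h^*\omega$ to $\{s\}\times\wt Y$.

For $s>0$, the homotopy $h$ covers the homotopy
$(x,[\zeta,r])\mapsto(sx,[\zeta,sr+(1-s)a])$ of $Y$. The latter keeps each
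point in its stratum and is smooth on the regular part. So $h$ preserves the
preimage of each stratum, $h_s$ sends vertical vectors to vertical vectors, and
$h_s^*\omega$ and $\omega_s$ are admissible whenever $\omega$ is. By
continuity, this also holds at $s=0$. Hence $h_0^*$ preserves $\Omega_\p(Y)$,
and so does $J$, by the homotopy formula.

Let $\pi\colon\wt Y\to\wt L$ be the projection, and put
$$E(Y)=\{\eta\in\Omega^*(\wt L)\ :\ \pi^*\eta\in\Omega_\p(Y)\}.$$
Liftable forms are invariant under $r\mapsto-r$. So $h_0^*\omega=\pi^*\eta$,
where $\eta$ is the restriction of $\omega$ to
$\{0\}\times\wt L\times\{a\}$. Moreover $h_0^*\pi^*=\pi^*$. Thus
$\pi^*\colon E(Y)\to\Omega_\p(Y)$ is a homotopy equivalence.

\step{Third} {\em Truncation.}
Under these equivalences, restriction from $W$ to $W^\circ$ becomes the
inclusion $E(W)\subset E(W^\circ)$. The only additional condition in $E(W)$ is
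the one along $S$, where the fibers of $\LL$ are copies of $\wt L$. It says
that each of $\eta$ and $d\eta$ is zero or has degree at most $\p(S)$. So
$E(W)$ equals $E(W^\circ)$ in degrees $<\p(S)$, consists of the cocycles of
$E(W^\circ)$ in degree $\p(S)$, and is zero in higher degrees.
\end{proof}

\prg{Integration.}
Let $\sigma\colon\Delta^k\to U$ be a regular liftable simplex. On the interior
of $\Delta^k$ it equals $\LL\wt\sigma\mu^{-1}$, a smooth map into a regular
stratum. For a liftable $k$-form $\omega$, we put, as in \cite{S2},
$$
\int_\sigma\omega=\int_{\inte\Delta^k}\sigma^*\omega
=\int_{[0,1]^k}\wt\sigma^*\omega ,
$$
with the cube oriented by $\mu$. The middle term involves no choice, and the
last term shows that it converges. Non-regular simplices are given the value
zero.

\begin{lemma}\label{stokes}
Integration is a morphism of presheaves $\int\colon\Omega_\p\to R^\vee$.
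\end{lemma}

\begin{proof}
It suffices to prove $\int_\sigma d\omega=\int_{\partial\sigma}\omega$ when
$\sigma$ is a regular, liftable, allowable $k$-simplex and $\omega$ is an
admissible $(k-1)$-form. By Stokes, $\int_\sigma d\omega$ is the sum of the
integrals of $\wt\sigma^*\omega$ over the oriented facets $F$ of the cube. Let
$e$ be the codimension of the face $\mu(F)$ of $\Delta^k$. There are two kinds
of facets.
\begin{itemize}
\item[-] The facets $\{u_i=1\}$, for $1\le i\le k$, and $\{u_k=0\}$ have $e=1$.
The map $\mu$ is a local diffeomorphism along their interiors, which it
identifies with the interiors of the $k+1$ facets of $\Delta^k$.
\item[-] A facet $\{u_i=0\}$ with $i<k$ is mapped onto $[v_0,\dots,v_{i-1}]$,
so $e=k-i+1\ge2$. On this facet $\mu$ does not depend on $u_{i+1},\dots,u_k$.
\end{itemize}
In both cases $\sigma\mu$ maps $\inte F$ into one stratum $S$, and $\wt\sigma$
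sends $e-1$ of the $k-1$ coordinate vectors of $F$ to vertical vectors.

If $S$ is singular, \eqref{all} gives $e-1>\p(S)$, so $\wt\sigma^*\omega$
vanishes on $F$. If $S$ is regular and $e\ge2$, it vanishes too, since vertical
vectors over $S$ are zero. The remaining facets correspond to the regular
facets of $\sigma$, and they contribute $\int_{\partial\sigma}\omega$.
\end{proof}

We can now prove the duality in the direction cohomology $\mapsto$ homology.

\begin{theorem}\label{Rham}
For every unfoldable pseudomanifold $X$ and every perversity $\p$, the
inclusion $R_*(X)\subset C_*(X)$ and the integration
$\Omega^*_\p(X)\to R_*(X)^\vee$ are quasi-isomorphisms. Consequently,
integration over liftable cycles gives an isomorphism
$$
\IH^*_\p(X)\cong\Hom\big(\IH^{\tp-\p}_*(X,X_\p),\R\big).
$$
\end{theorem}

\begin{proof}
Consider the two morphisms
$$C^\vee\longrightarrow R^\vee\xleftarrow{\ \int\ }\Omega_\p .$$
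By Propositions \ref{MV}, \ref{cone} and \ref{forms}, the three presheaves
glue, and they are $\p(S)$-truncated at each chart centered on a singular
stratum $S$. On a regular chart, each has cohomology $\R$, in degree zero and
generated by the constant $1$; this is Proposition \ref{cone} and the
Poincar\'e lemma. Both morphisms preserve this generator. So Lemma
\ref{compare} applies to both. Duality over $\R$ is exact and faithful, and
Lemma \ref{tame} identifies the homology of $C_*(X)$.
\end{proof}

\prg{The opposite direction.}
Let $SC^\p_*(U)\subset\Sing_*(U)$ consist of the chains which are
$\p$-allowable and have a $\p$-allowable boundary. Its homology is the absolute
group $\IH^\p_*(U)$. The second formula of \cite{S2} follows from the same
lemma.

\begin{corollary}
Let $X$ be a normal unfoldable pseudomanifold, $\p$ any perversity, and
$\q=\max(\bar0,\tp-\p)$. Then
$\Hom\big(\IH^\p_*(X),\R\big)\cong\IH^*_\q(X)$.
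\end{corollary}

\begin{proof}
Let $C'$ be the complex of \ref{rel} formed with $\q$ in place of $\p$. Since
$\q\ge\bar0$, its simplices and their facets are regular, so
$C'\subset SC^\p$. By Theorem \ref{Rham}, it suffices to apply Lemma
\ref{compare} to $(SC^\p)^\vee\to C'^\vee$. The proof of Proposition \ref{MV}
works equally well without dividing by $\Sing_*(\Sigma)$, so both presheaves
glue. On a regular chart the two complexes coincide. Let $W$ be centered on a
singular stratum $S$, and put $m=\tp(S)-\p(S)$.
\begin{itemize}
\item[-] If $m\ge0$, the proof of Proposition \ref{cone} uses $c$ only in
positive degrees, where the quotient is not needed. So both presheaves are
$m$-truncated at $W$.
\item[-] If $m<0$, then $c$ preserves $\p$-allowability in all degrees. So
$SC^\p(W)$ has the homology of a point, generated by any regular point. Since
$\q(S)=0$, the complex $C'(W)$ has no homology in positive degrees. Its
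simplices of dimension at most one avoid $\Sigma$, so
$H_0C'(W)=H_0(W-\Sigma)$. Hence condition (a) of Lemma \ref{compare} holds,
provided $W-\Sigma$ is connected.
\end{itemize}
To check this last point, take a locally constant function on $W-\Sigma$. By
density, there is a largest open set $V\subset W$ to which it extends as a
locally constant function. If $V\neq W$, choose a point of $W-V$ on a stratum
of largest dimension, and a chart $W_1\subset W$ centered there. Then
$W_1^\circ\subset V$, and $W_1^\circ$ is connected by normality. So the
function extends to $W_1$, a contradiction. Thus $V=W$. Since $W$ is connected,
the function is constant.
\end{proof}

\begin{thebibliography}{CST2}
\small

\bibitem[BHS]{BHS} J.-P. Brasselet, G. Hector and M. Saralegi,
{\em Th\'eor\`eme de De Rham pour les vari\'et\'es stratifi\'ees},
Ann. Global Anal. Geom. {\bf 9} (1991), 211--243.

\bibitem[Br]{Br} G. Bredon, {\em Topology and Geometry},
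Graduate Texts in Math. 139, Springer, 1993.

\bibitem[Bry]{Bry} J.-L. Brylinski, {\em Equivariant intersection cohomology},
Contemp. Math. {\bf 139} (1992), 5--32.

\bibitem[CST1]{CST1} D. Chataur, M. Saralegi-Aranguren and D. Tanr\'e,
{\em Intersection homology. General perversities and topological invariance},
arXiv:1602.03009.

\bibitem[CST2]{CST2} D. Chataur, M. Saralegi-Aranguren and D. Tanr\'e,
{\em A reasonable notion of dimension for singular intersection homology},
arXiv:2211.06090.

\bibitem[F1]{F1} G. Friedman,
{\em Singular chain intersection homology for traditional and
super-perversities}, Trans. Amer. Math. Soc. {\bf 359} (2007), 1977--2019.

\bibitem[F2]{F2} G. Friedman,
{\em Intersection homology with general perversities},
Geom. Dedicata {\bf 148} (2010), 103--135.

\bibitem[F3]{F3} G. Friedman, {\em Singular Intersection Homology},
Cambridge University Press, 2020.

\bibitem[FM1]{FM1} G. Friedman and J. McClure,
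{\em Cup and cap products in intersection (co)homology},
Adv. Math. {\bf 240} (2013), 383--426.

\bibitem[FM2]{FM2} G. Friedman and J. McClure,
{\em Intersection homology duality and pairings: singular, PL, and
sheaf-theoretic}, arXiv:1812.10585.

\bibitem[GM1]{GM1} M. Goresky and R. MacPherson,
{\em Intersection homology theory}, Topology {\bf 19} (1980), 135--162.

\bibitem[GM2]{GM2} M. Goresky and R. MacPherson,
{\em Intersection homology II}, Invent. Math. {\bf 72} (1983), 77--129.

\bibitem[H]{H} A. Hatcher, {\em Algebraic Topology},
Cambridge University Press, 2002.

\bibitem[K]{K} H. King,
{\em Topological invariance of intersection homology without sheaves},
Topology Appl. {\bf 20} (1985), 149--160.

\bibitem[P]{P} G. Padilla,
{\em The Gysin sequence for $S^1$-actions on stratified pseudomanifolds},
arXiv:math/0305267.

\bibitem[S1]{S1} M. Saralegi,
{\em Homological properties of stratified spaces},
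Illinois J. Math. {\bf 38} (1994), 47--70.

\bibitem[S2]{S2} M. Saralegi-Aranguren,
{\em De Rham intersection cohomology for general perversities},
Illinois J. Math. {\bf 49} (2005), 737--758; arXiv:math/0404130.

\bibitem[Se]{Se} J.-P. Serre,
{\em Homologie singuli\`ere des espaces fibr\'es. Applications},
Ann. of Math. {\bf 54} (1951), 425--505.

\end{thebibliography}
\end{document}
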